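# Tight Vertex Bounds for Kernels via Graph Containers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kernels for graph problems are usually measured in vertices, while the standard lower bounds measure bits. A graph on $N$ vertices can hold about $N^2$ bits, so translating a bound from bits to vertices costs a square root. Recent kernels show that this loss can be real.

We give a method for proving vertex lower bounds beyond this square root. It combines a lower bound for compressing many simultaneous table lookups with graph containers. Assuming that unsatisfiability has no nondeterministic circuits of size $2^{n^{1-\delta}}$ for any $\delta>0$, we prove the following for every $\varepsilon>0$.

- Vertex Integrity has no kernel with $O(p^{3/2-\varepsilon})$ vertices. If the parameter may not increase, it has none with $O(p^{2-\varepsilon})$ vertices, which matches the known $O(p^2)$ kernel.
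- Component Order Connectivity has no kernel with $O((k\sqrt\ell)^{1-\varepsilon})$ vertices. If $k$ may not increase, it has none with $O((k\ell)^{1-\varepsilon})$ vertices, which matches the known $O(k\ell)$ kernels.
- The trivial $k(d+1)$-vertex kernels for Independent Set on $d$-degenerate graphs and for Dominating Set on graphs of maximum degree $d$ have optimal exponent whenever $d$ is a fixed power of $k$. This holds even if the output may be any graph with any parameter.

## 1 Introduction

A *kernel* for a parameterized problem is a deterministic polynomial-time algorithm that replaces an instance by an equivalent one whose size is bounded in terms of the parameter. We call it *proper* if it never increases the parameter. Kernels are the standard model of preprocessing with a guarantee [13], and a basic goal is to find the smallest possible kernel for each problem.

When size means bits, this goal has often been reached. The composition framework [2, 14] was refined into weak compositions [9, 10, 16], which bound the degree of a polynomial kernel from below. Cygan, Grandoni and Hermelin [8] used them to obtain nearly tight exponents for several problems on $d$-degenerate graphs. For constant $d$, such a graph has $O(\log N)$ bits per vertex, so their bounds also apply to the number of vertices.

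This no longer holds when the output may be dense. Vertex Cover needs $k^{2-o(1)}$ bits [10], yet it has a kernel with $2k$ vertices. Feedback Vertex Set also needs $k^{2-o(1)}$ bits, yet its quadratic vertex bound was recently broken [28]. Can a kernel always exchange vertices for edges, or are some of the classical vertex bounds optimal?

Few tools address this question. Parametric duality [7] bounds the constant in a linear kernel. The lop-kernel framework [1] applies to a restricted kind of reduction rule. The tight bounds for Point Line Cover [20] and Constrained Bipartite Vertex Cover [17] use the fact that an instance with $N$ points or vertices can be communicated in about $N$ bits. For problems whose $N$-vertex instances carry $N^2$ bits, even the most recent lower bounds [28, 29] are square roots of bit bounds.

**Our results:** We show that the number of vertices depends both on how much information an instance holds and on how many independent accesses a solution makes to it. If a solution makes $u$ independent choices of where to read a table of $B$ bits, then about
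$$\sqrt{uB}$$
vertices are necessary, whereas counting bits gives $\sqrt B$ (Corollary 1). The output may be an instance of any of a long list of problems, including Vertex Cover, Feedback Vertex Set, Dominating Set and 3-Coloring.

The proof has two parts. First, the table cannot be compressed even by an algorithm that branches into $2^{o(u)}$ cases. Second, this much branching shrinks an $N$-vertex instance to about $N^2/u$ bits. The second part uses graph containers, which go back to Kleitman and Winston [19]; see [27] for algorithmic uses. We prove two container lemmas for vertex separators, one of which exploits a small deletion budget. Table 1 lists the consequences for kernels. We also show that Weighted Max Cut on $n$ vertices cannot be reduced to any of these problems on $n^{3/2-\varepsilon}$ vertices.

| Problem | Lower bound, any kernel | Lower bound, proper kernel | Upper bound |
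|---|---|---|---|
| Vertex Integrity | $p^{3/2}$ | $p^2$ | $O(p^2)$ [5] |
| Component Order Connectivity | $k\sqrt\ell$ | $k\ell$ | $O(k\ell)$ [4, 26] |
| Independent Set, degeneracy $d$ | $kd$ | $kd$ | $k(d+1)$ |
| Dominating Set, maximum degree $d$ | $kd$ | $kd$ | $k(d+1)$ |

*Table 1. Numbers of vertices. All lower bounds are proved here. They hold up to an arbitrarily small loss in the exponent, with $\ell$ and $d$ any fixed power of $k$.*

Our bounds rest on the following hypothesis, where $0<\gamma<1$.

> $\mathsf H_\gamma$: The unsatisfiable 3-CNF formulas with $n$ clauses are not recognized by nondeterministic circuits of size $2^{O(n^\gamma)}$.

We write $\mathsf H$ for the statement that $\mathsf H_\gamma$ holds for all $\gamma<1$. Table 1 assumes $\mathsf H$. This is a weakening of the non-uniform version of the Nondeterministic Exponential Time Hypothesis [3], and it is compatible with algorithms that run in time $2^{n/\operatorname{polylog} n}$. A polynomially superlinear bound for Vertex Integrity already follows from $\mathsf H_\gamma$ for any one $\gamma>0$, that is, if coNP lacks nondeterministic circuits of subexponential size.

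The results have three limitations. These hypotheses are stronger than $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$. A gap remains in the first two rows of Table 1 for kernels that greatly increase the parameter. Finally, Feedback Vertex Set is covered only as an output problem, and we prove no new bound on its own kernels.

## 2 Vertex Lower Bounds

All our reductions start from the following problem. Logarithms are binary.

**Definition 1 ($r$-Lookup).** Let $r\in\{1,2\}$, and let $u$ and $q\ge4$ be powers of two.

- A *position* is an element of $[u]\times[q]$, and a *cell* is an $r$-tuple of positions. A *table* $T$ assigns a bit to each of the $B=(uq)^r$ cells.
- An *address* is a tuple $a=(a_1,\dots,a_r)$ of functions $[u]\to[q]$. The function $a_j$ *selects* the positions $(i,a_j(i))$. We write $T(a)$ for the sum of $T$ over the $u^r$ cells whose $j$-th position is selected by $a_j$ for every $j$.
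- A *query* is a pair $(a,\theta)$ with $\theta\in\{0,\dots,2u^r-1\}$. Queries correspond bijectively to strings of $L=ru\log q+r\log u+1$ bits.

An instance consists of a table $T$ and a 3-CNF formula $\psi$ with $L$ designated variables. It is a YES-instance if, in some satisfying assignment, the designated variables spell a query with $T(a)\le\theta$.

For constants $\alpha,\kappa>0$, an instance has *shape* $(\alpha,\kappa)$ and *order* $s$ if $\psi$ has at most $s$ variables and clauses, $s^\alpha\le u<2s^\alpha$, and $s^\kappa\le q<2s^\kappa$. The order is supplied in unary, and asymptotic notation refers to $s\to\infty$.

**Definition 2 (list compression).** A *list compression* for a problem is an algorithm that maps each instance to a list of strings. For some fixed language $P^*$, the instance must be a YES-instance exactly when some listed string belongs to $P^*$. The algorithm may use advice of polynomial length that depends only on the size parameters.

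**Theorem 1.** *Let $r\in\{1,2\}$, $0<\alpha<\gamma<1$ and $\kappa>0$. Under $\mathsf H_\gamma$, $r$-Lookup of shape $(\alpha,\kappa)$ has no list compression that runs in time $2^{o(u)}$ and outputs strings of length $o(B)$.*

We combine Theorem 1 with the next two lemmas, which are proved in Section 7. By a *container problem* we mean any of the following: Independent Set, Vertex Cover, Clique, Induced Matching, Feedback Vertex Set, Planar Vertex Deletion, Odd Cycle Transversal, Coloring with a fixed number of colors, Dominating Set, Component Order Connectivity, and Vertex Integrity. The last two are defined in Section 3. Integers in their instances may be assumed not to exceed the number of vertices.

**Lemma 1.** *For instances with at most $N$ vertices and any integer $1\le h\le N$, every container problem has a list compression with running time $N^{O(h)}$ and strings of length $O((N^2/h)\log N)$.*

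**Lemma 2.** *For instances with at most $N$ vertices and deletion budget at most $k$, and any integer $\tau\ge2$, Component Order Connectivity has a list compression with running time $N^{O(1+k/\tau)}$ and strings of length $O(N\tau^3\log N)$. The same holds for Vertex Integrity with $p\le k$.*

**Corollary 1.** *Let $r,\alpha,\gamma,\kappa$ be as in Theorem 1, and let $\varepsilon>0$. Under $\mathsf H_\gamma$, no polynomial-time many-one reduction maps $r$-Lookup of shape $(\alpha,\kappa)$ to instances of a container problem with $O(s^{-\varepsilon}\sqrt{uB})$ vertices.*

*Proof.* Let $N$ be the maximum of $u$ and the assumed vertex bound. Follow the reduction by Lemma 1 with $h=\lfloor u/\log^2 s\rfloor$. The running time is $2^{O(u/\log s)}$. The strings have length $O((u+s^{-2\varepsilon}B)\log^3s)$, which is $o(B)$ because $B\ge uq$. This contradicts Theorem 1. ∎

The rest of this section proves Theorem 1. Letting a hidden witness select table entries is an idea of Harnik and Naor [15]. Fomin and Golovach [12] use collisions of a compression algorithm to prune the search tree of a formula. Tables, hashed addresses and lists of prefixes are used for bit bounds in [28]; see also [29]. Limits on subexponential branching reductions were studied in [22]. Our task is to show that useful collisions still exist when the compression outputs exponentially many strings.

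### 2.1 Refuting Queries

Each address $a$ defines a real linear form $T\mapsto T(a)$. Even an exponentially small fraction of these forms determines much of the table.

**Lemma 3.** *If a set $\mathcal A$ contains more than a $2(3/4)^u$ fraction of all addresses, then its forms span a space of dimension at least $B/4$.*

*Proof.* Put $\rho=(3/4)^u$. We first show that for $r=1$, density greater than $\rho$ implies dimension greater than $uq/2$. Let the span have dimension $d$, and choose $d$ coordinates onto which it projects injectively. Suppose $d_i$ of them lie in $\{i\}\times[q]$. On these $d_i$ coordinates, the form of an address is zero or a unit vector. Hence
$$|\mathcal A|\le\prod_{i=1}^u(d_i+1)\le(d/u+1)^u .$$
If $d\le uq/2$, the density of $\mathcal A$ is at most $(1/2+1/q)^u\le\rho$, as claimed.

For $r=2$, the form of $(a_1,a_2)$ is the tensor product of the forms of $a_1$ and $a_2$. More than a $\rho$ fraction of all $a_1$ have a fiber $\{a_2:(a_1,a_2)\in\mathcal A\}$ of density greater than $\rho$. By the first case, we can choose $uq/2$ such $a_1$ with independent forms. In each of their fibers we can choose $uq/2$ functions $a_2$ with independent forms. The resulting $B/4$ tensor products are independent. ∎

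Suppose that every table $T$ is assigned a list $\mathcal F(T)$ of strings. A *refutation* of a query $(a,\theta)$ consists of

- a table $T$ with $T(a)\le\theta$, and
- for each $\sigma\in\mathcal F(T)$, a table $T_\sigma$ with $\sigma\in\mathcal F(T_\sigma)$ and $T_\sigma(a)>\theta$.

**Lemma 4.** *Suppose every list has at most $M$ strings, each of length at most $b$. If $2b+3<B/4$ and $M^2(3/4)^u\le1/4$, then at least a $1/(4u^r)$ fraction of all queries have a refutation.*

*Proof.* Write $\overline T$ for the bitwise complement of $T$, so that $\overline T(a)=u^r-T(a)$. For strings $\sigma,\sigma'$ of length at most $b$, define the class
$$\mathcal T_{\sigma,\sigma'}=\{T:\ \sigma\in\mathcal F(T),\ \sigma'\in\mathcal F(\overline T)\}.$$
There are fewer than $2^{2b+2}$ classes. Those with fewer than $2^{B-2b-3}$ members therefore cover less than half of all tables. Fix a table $T$ that lies in none of these small classes.

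Call an address $a$ *resistant* if no query $(a,\theta)$ has a refutation. Let $a$ be resistant. Since $(a,T(a))$ has no refutation, there is a string $\sigma\in\mathcal F(T)$ such that every table $T'$ with $\sigma\in\mathcal F(T')$ satisfies $T'(a)\le T(a)$. The same argument for $(a,\overline T(a))$ gives a string $\sigma'\in\mathcal F(\overline T)$ such that $\sigma'\in\mathcal F(\overline{T'})$ implies $T'(a)\ge T(a)$. Thus the form of $a$ is constant on $\mathcal T_{\sigma,\sigma'}$.

This class contains $T$, so it has at least $2^{B-2b-3}$ members. An affine subspace of $\mathbb R^B$ of codimension $d$ contains at most $2^{B-d}$ zero-one points. Hence the forms that are constant on the class span a space of dimension at most $2b+3<B/4$. By Lemma 3, they account for at most a $2(3/4)^u$ fraction of the addresses.

There are at most $M^2$ pairs in $\mathcal F(T)\times\mathcal F(\overline T)$, so at most half of the addresses are resistant. For every other address, one of its $2u^r$ queries has a refutation. ∎

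### 2.2 Certifying Unsatisfiability

*Proof of Theorem 1.* Suppose the list compression exists. We construct nondeterministic circuits that contradict $\mathsf H_\gamma$.

By a *hash function* we mean a map $y\mapsto Ay+c$ over $\mathbb F_2$ with $A$ a Toeplitz matrix. These maps form a pairwise independent family. If the input and output lengths are $O(n)$, fast polynomial multiplication [23] gives circuits of size $O(n\log^2n)$ for them.

Let $\varphi$ be a 3-CNF formula with $n$ clauses on the variables $y_1,\dots,y_{3n}$. If $\varphi$ is satisfiable, then $\varphi\wedge(f(y)=0)$ has exactly one solution with probability $\Omega(1/n)$, where $f$ is a random hash function of random output length [25]. There are $2^{O(n\log n)}$ formulas. So some fixed collection of $O(n^2\log n)$ hash functions contains an isolating one for every satisfiable formula, and we hardwire such a collection.

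It now suffices to give a nondeterministic test for $\varphi'=\varphi\wedge(f(y)=0)$ that accepts if $\varphi'$ has no solution and rejects if it has exactly one. We run the test for every $f$ in the collection and accept if all runs accept.

Put $s=\lceil n\log^3n\rceil$. This fixes $u$, $q$ and $L=O(s^\alpha\log s)=o(n^\gamma)$. For $i\le3n$ and a hash function $g:\{0,1\}^i\to\{0,1\}^L$, let $\psi_g$ be the standard 3-CNF encoding of the statement
$$\varphi'(y)\text{ holds, and the designated variables equal }g(y_1,\dots,y_i).$$
For large $n$ it has at most $s$ variables and clauses. Let $\mathcal F_g(T)$ be the list produced from the instance $(T,\psi_g)$. For large $n$, these lists satisfy the conditions of Lemma 4.

The test keeps a set $\Lambda$ of prefixes, initially containing only the empty string. For $i=1,\dots,3n$, it replaces each prefix by its two one-bit extensions. It then repeats the following step while $|\Lambda|\ge2^{2L+3}$.

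> Guess a hash function $g$ and a set of queries, each with a refutation for $\mathcal F_g$. Verify the refutations by running the list compression. Delete from $\Lambda$ every prefix that $g$ maps to one of these queries. Reject if a refutation is invalid or if less than a $1/(8u^r)$ fraction of $\Lambda$ was deleted.

At the end, the test accepts if no member of $\Lambda$ satisfies $\varphi'$.

*Completeness.* We show that the step can always be passed. Under a random $g$, the number of prefixes mapped to a given query has mean $\mu=|\Lambda|/2^L\ge2^{L+3}$. By Chebyshev's inequality, it is below $\mu/2$ with probability at most $4/\mu\le2^{-L-1}$. So some $g$ maps at least $\mu/2$ prefixes to every query. For this $g$, Lemma 4 supplies enough refutations. Hence an unsatisfiable $\varphi'$ is accepted.

*Soundness.* Let $y^*$ be the unique solution of $\varphi'$. In a given step, let $(a,\theta)=g(y_1^*,\dots,y_i^*)$. Then $(T,\psi_g)$ is a YES-instance exactly when $T(a)\le\theta$. Suppose this query has a refutation. Its table $T$ gives a YES-instance, so some $\sigma\in\mathcal F_g(T)$ lies in $P^*$. Then $T_\sigma$ also gives a YES-instance, although $T_\sigma(a)>\theta$. This is a contradiction. Hence no prefix of $y^*$ is ever deleted, and the test rejects.

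*Size.* We always have $|\Lambda|<2^{2L+4}$, and there are $O(nu^r)$ steps. Each step runs the compression $2^{L+o(u)}$ times. The total time is $2^{O(L)}\operatorname{poly}(n)$, which gives nondeterministic circuits of size $2^{O(n^\gamma)}$. ∎

## 3 Vertex Integrity

In Component Order Connectivity (COC), the input is a graph $G$ with integers $k$ and $\ell$. The question is whether deleting at most $k$ vertices can leave only components with at most $\ell$ vertices. In Vertex Integrity (VI), the input is $(G,p)$, and the question is whether this can be done for some $k$ and $\ell$ with $k+\ell\le p$.

VI has a kernel with $p^3$ vertices [11], later improved to $3p^2$ [5]. COC has kernels with $O(k\ell)$ vertices [4, 21, 26].

**Theorem 2.** *Let $0<\varepsilon<1$.*

*(a) Under $\mathsf H_\gamma$, VI has no kernel with $O(p^{1+\gamma/2-\varepsilon})$ vertices. In particular, under $\mathsf H$ it has none with $O(p^{3/2-\varepsilon})$ vertices.*

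*(b) Under $\mathsf H$, VI has no kernel with $O(p^{2-\varepsilon})$ vertices and output parameter $O(p^{1+\varepsilon/4})$.*

**Theorem 3.** *Assume $\mathsf H$, and let $\beta>0$ and $0<\varepsilon<1$. Even on inputs with $\ell\le k^\beta$, COC has*

*(a) no kernel with $O(k^{1+\beta/2-\varepsilon})$ vertices, and*

*(b) no kernel with $O(k^{1+\beta-\varepsilon})$ vertices and output budget $O(k^{1+\varepsilon/4})$.*

We first rewrite 1-Lookup as a formula with many small tables. We then check each table by the size of one component.

### 3.1 The Formula Graph

**Lemma 5.** *Given an instance of 1-Lookup of order $s$ and a power of two $2\le D\le q$, put $v=uq/D$ and $m=\log D+1$. In polynomial time one can compute a formula $\chi$ with at most three literals per clause, together with $v$ disjoint blocks of $m$ variables, such that:*

- *each block comes with a set of exactly $D$ assignments, called correct;*
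- *the input is a YES-instance if and only if $\chi$ has a satisfying assignment that is correct on every block;*
- *$\chi$ has at least $s$ variables and size $O(s+v\log s)$, and each variable occurs in $O(1)$ clauses.*

*Proof.* Cut each row $T[i,\cdot]$ into $q/D$ pieces of length $D$. Each piece gets a block consisting of $\log D$ index variables and one value variable. An assignment of the block is correct if the value equals the entry of the piece at that index.

A circuit with $O(v\log s)$ gates checks that every index in row $i$ equals the low-order bits of $a_1(i)$. It also adds up the values of the pieces named by the high-order bits, and checks that the sum is at most $\theta$. Conjoin the CNF encoding of this circuit with $\psi$. Replace frequently occurring variables by copies linked in a cycle of implications, and add unused variables if necessary. ∎

We call an assignment *good* if it satisfies $\chi$ and is correct on every block.

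The *formula graph* $G_\chi$ has two adjacent vertices $x^0,x^1$ for each variable $x$. For each clause it has a clique with one vertex per literal, and the vertex of a literal "$x=b$" is adjacent to $x^{1-b}$. The variable edges and the clause cliques partition the vertex set into cliques; let $t$ be their number. An independent set of size $t$ amounts to a satisfying assignment together with one true literal per clause. It contains $x^b$ exactly when $x=b$.

### 3.2 The Overall Graph

Let $w\ge1$ be an integer, and put $\ell=mw+D$. To build $G$, start with $G_\chi$ and attach $\ell-1$ pendant vertices to each of its vertices. Then add the following for each block.

**Switches.** Each variable $x$ of the block gets two *switches* $x_0,x_1$. The switch $x_b$ is adjacent to $x^{1-b}$ and to $w-1$ new pendant vertices.

**Hub.** A *hub* is adjacent to all $2m$ switches of the block.

**Entries.** Each correct assignment $\pi$ gets an *entry vertex*. It is adjacent to $x_{1-\pi(x)}$ for every variable $x$ of the block.

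Call an edge *hard* if it belongs to $G_\chi$ or joins a switch to $G_\chi$. The hard edges contain the following vertex-disjoint *parts*:

- the clause cliques;
- the edge $x^0x^1$ for each variable outside the blocks;
- the path $x_1x^0x^1x_0$ for each block variable.

Covering these parts takes, respectively, all but one vertex, one vertex, and two vertices. Let $k$ be the sum of these numbers. It does not depend on $w$, and $s\le k=O(s+v\log s)$.

**Lemma 6.** *$(G,k,\ell)$ is a YES-instance of COC if and only if $\chi$ has a good assignment.*

*Proof.* Given a good assignment, delete $x^{1-b}$ for each variable with $x=b$, and also $x_{1-b}$ if $x$ lies in a block. In each clause clique, delete all vertices except that of one true literal. This deletes $k$ vertices and covers all hard edges.

Each remaining vertex of $G_\chi$ now forms a component of size $\ell$ with its pendant vertices. In a block with assignment $\pi$, the entry vertex of $\pi$ is isolated, and the component of the hub has $1+mw+(D-1)=\ell$ vertices. All other components are single vertices.

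Conversely, let $S$ be a solution. Replacing a pendant vertex in $S$ by its neighbor does no harm, so assume $S$ contains no pendant vertex. An uncovered hard edge would then lie in a component with at least $\ell+w$ vertices. Thus $S$ covers all hard edges. By the choice of $k$, it takes the minimum number of vertices from each part and no other vertices.

Fix a block. A two-vertex cover of $x_1x^0x^1x_0$ cannot contain both switches. So there is an assignment $\pi$ of the block for which every switch $x_{\pi(x)}$ survives. The entry vertex of each correct $\pi'\ne\pi$ is adjacent to one of these switches. Hence the component of the hub has at least $1+mw+(D-1)=\ell$ vertices. Equality must hold, so $\pi$ is correct and no other switch of the block survives. It follows that $S$ meets the path of $x$ exactly in $x_{1-\pi(x)}$ and $x^{1-\pi(x)}$.

The surviving vertices of $G_\chi$ therefore form an independent set of size $t$. Its assignment agrees with a correct $\pi$ on every block, so it is good. ∎

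**Lemma 7.** *Let $w=k+1$ and $p=k+\ell$. Obtain $G'$ from $G$ by adding $p+1$ disjoint paths on $\ell$ vertices. Then $(G',p)$ is a YES-instance of VI if and only if $\chi$ has a good assignment.*

*Proof.* A solution of $(G,k,\ell)$ is a solution of $(G',p)$. Conversely, let $S$ be a solution of $(G',p)$. As before, assume it contains no pendant vertex of $G$. It misses one of the new paths, so $|S|\le p-\ell=k$. It covers all hard edges because $\ell+w>p$, so $|S|\ge k$. Hence every component of $G'-S$ has at most $\ell$ vertices, and Lemma 6 applies. ∎

*Proof of Theorem 2.* For $0<\alpha<1$, take 1-Lookup of shape $(\alpha,2-\alpha)$. Then $B=\Theta(s^2)$ and $\sqrt{uB}=\Theta(s^{1+\alpha/2})$. Apply Lemmas 5 and 7 with $s\le D<2s$. We get $v=O(s)$ and an equivalent instance of VI with $p=O(s\log^2s)$.

For (a), we may assume $\varepsilon<\gamma$. Take $\alpha=\gamma-\varepsilon$. The kernel would output $O(s^{-\varepsilon/4}\sqrt{uB})$ vertices, contrary to Corollary 1.

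For (b), take $\alpha=1-\delta$ with $\delta=\varepsilon/40$. Let $k'\ge s$ be an upper bound on the output parameter, with $k'\le s^{1+\varepsilon/4+o(1)}$. Apply Lemma 2 to the output with
$$\tau=\lceil k'\log^2s/u\rceil\le s^{\delta+\varepsilon/4+o(1)}.$$
The running time is $2^{O(u/\log s)}$. The strings have length at most $s^{2-\varepsilon/4+3\delta+o(1)}=o(B)$. This contradicts Theorem 1 for any $\gamma\in(\alpha,1)$. ∎

*Proof of Theorem 3.* Put $\delta=\min(\beta,\varepsilon)/40$ and take the shape $(1-\delta,\beta-\delta)$. Apply Lemmas 5 and 6 with $D=q$ and $w=1$. Then $s\le k=O(s)$ and $\ell=O(s^{\beta-\delta})$, so $\ell\le k^\beta$ for large $s$.

Since $\sqrt{uB}=\Theta(s^{1+\beta/2-3\delta/2})$, Corollary 1 gives (a). For (b), choose $\tau$ as in the previous proof. The strings then have length at most $s^{1+\beta-\varepsilon/4+3\delta+o(1)}$. This is $o(B)$ because $B=\Theta(s^{1+\beta-2\delta})$, which contradicts Theorem 1. ∎

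## 4 Independent Set

A $d$-degenerate graph is $(d+1)$-colorable. It therefore has an independent set of size $k$ as soon as it has $k(d+1)$ vertices. The resulting kernel has $O(kd^2)$ edges, so counting bits leaves room for a dense kernel with about $d\sqrt k$ vertices. We show that no polynomial saving over $kd$ is possible.

**Theorem 4.** *Assume $\mathsf H$, and let $\beta,\varepsilon>0$. No polynomial-time reduction maps the instances $(G,k)$ of Independent Set with maximum degree at most $k^\beta$ to instances of a container problem with $O(k^{1+\beta-\varepsilon})$ vertices. In particular, none does so for $k^\beta$-degenerate graphs.*

*Proof.* Put $\delta=\min(1,\beta,\varepsilon)/2$. Take 1-Lookup of shape $(1-\delta,2\beta-\delta)$, and apply Lemma 5 with $D=q$. Split the variables of each block into two halves of sizes $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$.

Start with $G_\chi$. For each block, add a clique $X$ with one vertex for each assignment of the first half, and a clique $Y$ with one vertex for each assignment of the second half. Join $\xi\in X$ to $\eta\in Y$ when their union is not correct. Join each new vertex to $x^{1-b}$ for every variable $x$ that it sets to $b$.

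The graph is partitioned into $k=t+2v$ cliques, so an independent set of size $k$ takes one vertex from each. Its vertices in $G_\chi$ give a satisfying assignment. Its vertices in $X$ and $Y$ must be the restrictions of this assignment, and they are non-adjacent exactly when the block is correct. So such a set exists if and only if $\chi$ has a good assignment.

We have $s\le k=O(s)$. The maximum degree is $O(\sqrt q)=O(s^{\beta-\delta/2})$, which is at most $k^\beta$ for large $s$. Since $\sqrt{uB}=\Theta(s^{1+\beta-3\delta/2})$, Corollary 1 completes the proof. ∎

The constructed graph has $O(s+\sqrt{uB})$ vertices. So for $r=1$, the exponent in Corollary 1 is optimal whenever $\sqrt{uB}\ge s$.

## 5 Dominating Set

In a graph of maximum degree $d$, a set of $k$ vertices dominates at most $k(d+1)$ vertices. This kernel also has optimal exponent.

**Theorem 5.** *Assume $\mathsf H$, and let $\beta,\varepsilon>0$. No polynomial-time reduction maps the instances $(G,k)$ of Dominating Set with maximum degree at most $k^\beta$ to instances of a container problem with $O(k^{1+\beta-\varepsilon})$ vertices.*

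*Proof.* Use the shape and the formula $\chi$ from the previous proof. Create a clique $\{x^0,x^1\}$ for each variable and the cliques $X,Y$ for each block, with no edges between different cliques. Give each clique a private vertex adjacent to all its members, and let $k$ be the number of cliques. Add three kinds of test vertices.

- Each clause gets a vertex adjacent to $x^b$ for each of its literals "$x=b$".
- Each block variable $x$ and bit $b$ get a vertex adjacent to $x^b$ and to all members of $X\cup Y$ that set $x$ to $1-b$.
- Each $\eta\in Y$ gets a vertex adjacent to $Y\setminus\{\eta\}$ and to all $\xi\in X$ for which $\xi\cup\eta$ is correct.

Because of the private vertices, we may assume that a dominating set of size at most $k$ consists of one member of each clique. Such a choice defines an assignment. The tests of the first kind are dominated exactly when the assignment satisfies $\chi$. Those of the second kind are dominated exactly when the chosen members of $X$ and $Y$ are its restrictions. Those of the third kind are dominated exactly when the union of these two members is correct.

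Again $s\le k=O(s)$ and the maximum degree is $O(\sqrt q)$, so Corollary 1 applies as before. ∎

## 6 Weighted Max Cut

Here the input is an $n$-vertex graph with integer edge weights of polynomially bounded absolute value, together with a target weight for a cut. An instance has $O(n^2\log n)$ bits. Counting bits therefore does not exclude a reduction to Vertex Cover with $n^{1+o(1)}$ vertices.

**Theorem 6.** *Assume $\mathsf H$, and let $\varepsilon>0$. No polynomial-time reduction maps Weighted Max Cut to instances of a container problem with $O(n^{3/2-\varepsilon})$ vertices.*

*Proof.* We may assume $\varepsilon<1$. Take 2-Lookup of shape $(1-\varepsilon,\varepsilon)$. Extend $\psi$ to a formula $\chi$ of size $O(s\log s)$ with variables $x_\rho,y_\rho$ for each position $\rho$, indicating whether $a_1$ and $a_2$ select it. Let $\theta_j$ be the variable for bit $j$ of $\theta$. For $z:V(G_\chi)\to\{0,1\}$, define
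$$P(z)=t-\sum_{x\in V(G_\chi)}z(x)+2\sum_{xy\in E(G_\chi)}z(x)z(y),$$
$$Q(z)=2u^2P(z)+\sum_{\rho,\rho'}T[\rho,\rho']\,z(x_\rho^1)\,z(y_{\rho'}^1)-\sum_j2^jz(\theta_j^1).$$

If the support of $z$ spans $e$ edges, it has at most $t+e$ vertices, so $P(z)\ge e$. Thus $P$ is nonnegative and vanishes exactly on independent sets of size $t$. If $P(z)\ge1$ then $Q(z)>0$, and if $P(z)=0$ then $Q(z)=T(a)-\theta$. So the input is a YES-instance if and only if $\min Q\le0$.

Add a vertex $o$ with $z(o)=0$, and regard $z$ as a cut. Using $z(x)=[z(x)\ne z(o)]$ and $2z(x)z(y)=z(x)+z(y)-[z(x)\ne z(y)]$, we can write $-2Q$ as a constant plus a cut weight with polynomially bounded integer weights. The graph has $n=O(s\log s)$ vertices, while $\sqrt{uB}=\Theta(s^{3/2-\varepsilon/2})$. Corollary 1 gives the claim. ∎

## 7 Containers

It remains to prove Lemmas 1 and 2. In each case we show that every solution has a short *fingerprint*, from which one can compute a small instance that still has this solution. The list compression tries all fingerprints and discards the results that are too long. We also ensure that no fingerprint turns a NO-instance into a YES-instance.

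### 7.1 Degenerate subgraphs and domination

The next lemma adapts the argument of [19] to degenerate subgraphs. It uses the same edge count as the kernels in [8].

**Lemma 8.** *Fix an integer $c\ge0$. Given a graph $G$ with at most $N$ vertices and $1\le h\le N$, one can list in time $N^{O(h)}$ vertex sets that each span $O(N^2/h)$ edges, such that every set inducing a $c$-degenerate graph is contained in one of them.*

*Proof.* Let $G[K]$ be $c$-degenerate. Given $F\subseteq K$, call a vertex *live* if it has at most $c$ neighbors in $F$. Start with $F=\emptyset$. While some vertex of $K\setminus F$ has at least $N/h$ live neighbors, add it to $F$. Each addition lowers
$$\sum_x\max(0,\ c+1-|N_G(x)\cap F|)$$
by at least $N/h$, so in the end $|F|\le(c+1)h$.

Let $E$ be the set of vertices in $K\setminus F$ that are not live. The graph $G[F\cup E]$ has at least $(c+1)|E|$ and at most $c(|F|+|E|)$ edges. Hence $|E|\le c|F|$. The fingerprint is $(F,E)$.

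Let $C$ consist of $F\cup E$ and all live vertices with fewer than $N/h$ live neighbors. Then $K\subseteq C$. There are $O(h)$ edges inside $F\cup E$, and at most $cN$ edges between $F$ and live vertices. Every other edge of $G[C]$ joins a vertex of $C\setminus F$ to a live vertex. Each vertex of $C\setminus F$ has fewer than $N/h$ live neighbors, so there are at most $N^2/h$ such edges. ∎

This proves Lemma 1 for Independent Set, Vertex Cover, Induced Matching, Feedback Vertex Set and Planar Vertex Deletion. Each asks for a large induced subgraph of a kind that has bounded degeneracy, so we list the graphs $G[C]$ together with the required size. For Clique we first take the complement. Coloring and Odd Cycle Transversal ask for a fixed number of independent sets with a large union. For these we list tuples of graphs $G[C]$, retaining the vertex names.

For Dominating Set, let $S$ be a solution and start with $F=\emptyset$. While some vertex of $S$ dominates at least $N/h$ vertices outside $N_G[F]$, add it to $F$. In the end $|F|\le h$. The listed string is the following Set Cover instance with budget $k-|F|$. Its universe is $V(G)\setminus N_G[F]$, and its sets are those sets $N_G[x]\setminus N_G[F]$ that have fewer than $N/h$ elements. The set $S\setminus F$ solves this instance. For any $F$, a solution of it together with $F$ is a dominating set of size at most $k$.

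### 7.2 Small components

An instance of VI is a disjunction of at most $N+1$ instances of COC, so it suffices to treat COC. Fix a solution $S$ of $(G,k,\ell)$, and put $K=V(G)\setminus S$.

Each listed string will describe a set $C\subseteq V(G)$ and a supergraph $G^*$ of $G[C]$ on $C$, given as a union of cliques and single edges. The string lies in $P^*$ if $G^*$ has an induced subgraph on at least $|V(G)|-k$ vertices whose components have at most $\ell$ vertices. This always implies that $(G,k,\ell)$ is a YES-instance. We need a fingerprint for which $K\subseteq C$ and $G^*[K]$ has the same components as $G[K]$.

*Proof of Lemma 1 for COC.* The fingerprint is a set $F\subseteq K$ in which each vertex is labeled by its component of $G[K]$. A vertex *carries* the labels of its neighbors in $F$, and it is *live* if it carries at most one label. Every vertex of $K$ is live, since it can carry only the label of its own component.

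A live neighbor of $x\in K$ is *foreign* if it does not carry the label of the component of $x$. Start with $F=\emptyset$. While some $x\in K$ has at least $N/h$ foreign neighbors, add $x$ to $F$. Each of these neighbors gains a label, and a vertex can gain a label at most twice while live. Hence $|F|\le2h$.

Call a live vertex *light* if it has fewer than $2N/h$ live neighbors. Call it *attached to* a label $\lambda$ if it is not light and fewer than $N/h$ of its live neighbors fail to carry $\lambda$. A vertex is attached to at most one label. Let $C$ consist of the light and the attached vertices. Obtain $G^*$ from $G[C]$ by adding, for each label $\lambda$, a clique on the vertices of $C$ that carry $\lambda$ or are attached to it.

Each vertex lies in at most two of these cliques and has fewer than $2N/h$ edges outside them. So $G^*$ can be described in $O((N^2/h)\log N)$ bits. By the stopping rule, every vertex of $K$ is light or attached to the label of its own component. Thus $K\subseteq C$, and no added edge joins two components of $G[K]$. ∎

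For Lemma 2 we use the fact that a large random sample contains few deleted vertices. Naming only those reveals the status of the entire sample. The analysis resembles the sampling lemma of Karger, Klein and Tarjan [18].

*Proof of Lemma 2.* Assume $k\ge1$ and $V(G)\subseteq[N]$. Let $R_0$ contain each element of $[N]$ independently with probability $1/\tau$, and put $R=R_0\cap K$. Call the components of $G[R]$ *seeds*. A vertex *touches* a seed if it lies in the seed or has a neighbor there.

Define an auxiliary graph $U$ whose nodes are the vertices of $G$ and the seeds. Join each vertex to the seeds it touches, and include each edge of $G$ whose ends touch no common seed. For $C\subseteq V(G)$, let $U_C$ be the subgraph of $U$ induced by $C$ and the seeds. Let $G^*$ join two vertices of $C$ if they are adjacent in $U$ or touch a common seed. Then $U_C$ describes $G^*$, and $G^*$ contains $G[C]$. If $K\subseteq C$, then $G^*[K]$ and $G[K]$ have the same components, because seeds are connected subsets of $K$. It remains to find a set $C\supseteq K$ for which $U_C$ is sparse.

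*The sample.* We first bound the expected number of edges of $U_K$. For $x\in K$, let $\mu(x)$ be the number of components of $G[R\setminus\{x\}]$ that contain a neighbor of $x$. If $x\in R$, then $\mu(x)$ is at most the degree of $x$ in any spanning forest of $G[R]$. Hence $\sum_{x\in R}\mu(x)\le2|R|$. Since $\mu(x)$ is independent of the event $x\in R$, we get $\sum_{x\in K}\mathbb E\mu(x)\le2N$. A vertex $x$ touches at most $1+\mu(x)$ seeds, so the expected number of edges between $K$ and the seeds is at most $3N$.

If an edge $xy$ of $G[K]$ belongs to $U$, then no other $x$–$y$ path has all its internal vertices in $R$. The latter event is independent of the event $x,y\in R$. When both occur, $xy$ is a bridge of $G[R]$. There are at most $|R|$ bridges, so the expected number of edges of $G[K]$ in $U$ is at most $\tau^2\,\mathbb E|R|\le N\tau$.

Thus $U_K$ has at most $3N\tau$ edges in expectation. By Markov's inequality, with probability at least $1/2$ we have both
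$$|R_0\cap S|\le4k/\tau\qquad\text{and}\qquad|E(U_K)|\le12N\tau.$$
There are $2^{O(N^2)}$ pairs $(G,S)$, so some collection of $O(N^2)$ samples contains a suitable one for every pair. This collection is the advice. The fingerprint begins with the index of a suitable sample and the set $R_0\cap S$, which together determine $U$.

*First reduction of $C$.* Call the seeds and the vertices of $K$ *safe*, and start with $C=V(G)$. Suppose some safe node has degree $D\ge\tau$ in $U_C$ and at most $D/\tau$ safe neighbors. Record this node and its safe neighbors in the fingerprint, and remove its other neighbors from $C$. This records at most $2D/\tau$ nodes and removes at least $D/2$ vertices of $S$. Repeat as long as possible; at most $4k/\tau$ nodes are recorded in total.

Afterwards, a safe node with $e$ safe neighbors has degree at most $\tau+\tau e$. There are at most $2N$ safe nodes, so their degrees sum to at most $2N\tau+24N\tau^2\le25N\tau^2$.

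*Second reduction of $C$.* At most $k/\tau$ safe nodes have degree greater than $25N\tau^3/k$. Record them, and remove from $C$ all other vertices of such degree. Only vertices of $S$ are removed. Every remaining edge is incident to a safe node or to one of at most $k$ vertices of $S$. So $U_C$ now has at most $25N\tau^2+25N\tau^3$ edges.

The fingerprint has $O((1+k/\tau)\log N)$ bits and determines $U_C$ in polynomial time. Trying all fingerprints gives the required list compression. ∎
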